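\documentclass[12pt,english]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Uniqueness and nonuniqueness of large solutions to semilinear elliptic equations with degenerate absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study large solutions of $Lu+H(x)u^p=0$, $p>1$, in a bounded domain $\Omega\subset\mathbb{R}^N$, which may be merely Lipschitz. We prove that the large solution is unique whenever $H$ is comparable with a bounded function of $d(x)=\operatorname{dist}(x,\partial\Omega)$. Neither monotonicity nor any restriction on the order of degeneracy is required, which disproves a conjecture of Shishkov. We also find when a lower bound $H\geqslant\eta(d)$ alone forces uniqueness for bounded $H$. For the Laplacian in a smooth domain and $(N-2)p<N$, this happens if and only if $\int_0^1\eta(s)^{1/(p+2)}s^{-1}ds=\infty$. In particular, the lower bound of Dini type that was previously stated to be sufficient is not.
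\end{abstract}

\section{Introduction and main results}

We answer two questions:

\noindent 1) can a fast degeneracy of the absorption destroy the uniqueness of the large solution,

\noindent 2) which lower bounds on the absorption guarantee this uniqueness,

\noindent for the equation
\begin{equation}\label{eq}
Lu+H(x)u^p:=-\sum_{i,j=1}^N\big(a_{ij}(x)u_{x_i}\big)_{x_j}+H(x)u^p=0\quad\text{in }\Omega,\qquad p>1.
\end{equation}
Here $\Omega\subset\mathbb{R}^N$, $N\geqslant2$, is a bounded domain, the matrix $(a_{ij})$ is symmetric, Lipschitz continuous and uniformly elliptic, and $H\geqslant0$ is bounded and measurable. A nonnegative solution is called large if $u(x)\to\infty$ as $d(x):=\operatorname{dist}(x,\partial\Omega)\to0$.

The existence theory goes back to Keller and Osserman \cite{Kel,Oss}. For potentials that are positive up to the boundary, uniqueness was obtained in \cite{LN,BM} in smooth domains and in \cite{MV97} in domains with the local graph property; see \cite{Kim} for recent work on autonomous equations. When $H$ vanishes on $\partial\Omega$, most results rest on the exact blow-up rate and require $H$ to behave like a sufficiently regular function of $d$ (see \cite{CR,LG06}). Monotone weights were treated on the half-line in \cite{CL} and under radial symmetry in \cite{LG07}. L\'opez-G\'omez, Maire and V\'eron \cite{LMV} proved uniqueness for $L=-\Delta$ in Lipschitz domains under two hypotheses: near each boundary point $H$ is monotone in a fixed transversal direction, and the equation has a strong barrier. Shishkov \cite{Sh} constructed strong barriers in $C^2$ domains when
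\begin{equation}\label{dini}
H(x)\geqslant\exp\Big(-\frac{\omega(d(x))}{d(x)}\Big),\qquad\int_0^c\frac{\omega(s)}s\,ds<\infty,
\end{equation}
where $\omega$ is continuous, nondecreasing, bounded, and $\omega(s)\geqslant s^{\gamma_1}$ for some $\gamma_1\in(0,1)$. His Theorem~1.1 states that \eqref{dini} implies uniqueness, and he conjectured that the Dini condition in \eqref{dini} is also necessary for it.

Our only assumption on the domain is the capacity density condition
\begin{equation}\label{cdc}
\operatorname{cap}\big(\overline B_r(z)\setminus\Omega,B_{2r}(z)\big)\geqslant c_0r^{N-2}\quad\forall\,z\in\partial\Omega,\ 0<r<\operatorname{diam}\Omega .
\end{equation}
It holds for all Lipschitz domains and all bounded simply connected plane domains.

\begin{theorem}\label{T1}
Let $\Omega$ satisfy \eqref{cdc}, and let $h\geqslant0$ be a bounded Borel function such that
\begin{equation}\label{hpos}
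\int_0^th(s)\,ds>0\quad\forall\,t>0.
\end{equation}
If $c_1h(d(x))\leqslant H(x)\leqslant c_2h(d(x))$ in $\Omega$ with positive constants $c_1,c_2$, then equation \eqref{eq} has exactly one large solution.
\end{theorem}

\begin{remark}
Theorem~\ref{T1} covers $H=\exp(-\omega(d)/d)$ with an arbitrary continuous $\omega\geqslant0$, so the conjecture of \cite{Sh} fails in every domain under consideration. The function $h$ may also oscillate, or vanish on intervals accumulating at $0$. Condition \eqref{hpos} is needed only for existence: without it there is no large solution (Remark~\ref{R2}).
\end{remark}

Hypothesis \eqref{dini} bounds $H$ only from below. The next two theorems describe what such a bound can give. In both, $\eta$ is a positive nondecreasing function on $(0,\infty)$, and the decisive condition is
\begin{equation}\label{div}
\int_0^1\eta(s)^{\frac1{p+2}}\,\frac{ds}s=\infty .
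\end{equation}

\begin{theorem}\label{T2}
Let $L=-\Delta$, let $\Omega$ satisfy \eqref{cdc}, and let $H$ be bounded with $H(x)\geqslant\eta(d(x))$. Then equation \eqref{eq} has exactly one large solution in each of the following cases:

\noindent{\rm(a)} $(N-2)p<N$ and \eqref{div} holds;

\noindent{\rm(b)} $p>1$ is arbitrary and $\eta(s)\geqslant c|\ln s|^{-\gamma}$ near $s=0$, where $c>0$ and $0<\gamma<p$.
\end{theorem}

\begin{theorem}\label{T3}
Let $L=-\Delta$, $\partial\Omega\in C^\infty$, $p>1$, and let $\eta$ be continuous. If \eqref{div} fails, then there is $H\in C(\overline\Omega)$ with $H\geqslant\eta(d)$ in $\Omega$ and $H=0$ on $\partial\Omega$ for which equation \eqref{eq} has a continuum of large solutions.
\end{theorem}

\begin{remark}
For $\eta(s)=s$, Theorem~\ref{T3} gives a potential that satisfies \eqref{dini} with $\omega(s)=\sqrt s$ and has infinitely many large solutions. Thus Theorem~1.1 of \cite{Sh} is not correct as stated, and the upper bound on $H$ in Theorem~\ref{T1} cannot be omitted. The step that fails in \cite{Sh} is the passage from strong barriers to uniqueness, which in \cite{LMV} uses the monotonicity of $H$. Our examples do not affect the construction of the barriers or their combination with \cite{LMV}.
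\end{remark}

\begin{remark}
For $(N-2)p<N$, in particular for all $p>1$ in the plane, Theorems~\ref{T2} and \ref{T3} show that \eqref{div} is the exact criterion. For example, the bound $H\geqslant|\ln d|^{-\gamma}$ near a smooth boundary forces uniqueness if and only if $\gamma\leqslant p+2$. For $(N-2)p\geqslant N$ we prove only that the critical value of $\gamma$ lies between $p$ and $p+2$; we do not determine it.
\end{remark}

Section~2 contains the auxiliary Theorem~\ref{TA}, which compares solutions of \eqref{eq} with a one-dimensional profile. Theorems~\ref{T1} and \ref{T2} are proved in Section~3, and Theorem~\ref{T3} in Section~4.

Solutions, subsolutions and supersolutions are nonnegative, locally bounded and understood in the weak sense. Solutions belong to $W^{2,r}_{loc}$ for all $r<\infty$. We use freely the comparison principle, the Harnack inequality and interior estimates \cite{GT}, as well as the existence of a solution between an ordered pair of sub- and supersolutions. Positive constants $c,C$ may change from line to line, $f\asymp g$ means $cg\leqslant f\leqslant Cg$, and
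\[
q:=\frac{p+1}2,\qquad\beta:=\frac2{p-1}=\frac1{q-1},\qquad T:=\max_\Omega d .
\]

\section{One-dimensional estimates near the boundary}

In this section $h$ satisfies \eqref{hpos} and is normalized by $0\leqslant h\leqslant1$.

\begin{theorem}\label{TA}
There are a sequence $t_n\to0$ and a positive nonincreasing solution $\phi$ of
\begin{equation}\label{ode}
\phi''=h\phi^p\ \text{ on }(0,T],\qquad\phi'(T)=0,\qquad\phi(0+)=\infty,
\end{equation}
with the following properties.

\noindent{\rm(i)} If $H\geqslant c_1h(d)$, then every solution of \eqref{eq} satisfies $u\leqslant C\phi(t_n)$ on $\{d\geqslant t_n\}$, with $C$ independent of $u$ and $n$.

\noindent{\rm(ii)} If $H\leqslant c_2h(d)$ and \eqref{cdc} holds, then every large solution of \eqref{eq} satisfies $u\geqslant c\,\phi(d)$ in $\Omega$.
\end{theorem}

The proof occupies the rest of the section. We begin with an estimate of Keller--Osserman type.

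\begin{lemma}\label{LKO}
Let $M\geqslant0$ be finite and nonincreasing on $(0,\tau]$, and let
$M(s)\geqslant\kappa\int_s^\tau(r-s)h(r)M(r)^pdr$ for all $s\in(0,\tau)$, where $\kappa>0$. Then
\[
M(\tau)\leqslant C(\kappa,p)\Big(\int_0^\tau h\,dr\Big)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Put $\mu=\frac12\int_0^\tau h$ and choose $\tau=\tau_0>\tau_1>\dots$ with $\int_{\tau_i}^{\tau_{i-1}}h=2^{-i}\mu$. Since $h\leqslant1$, we have $\tau_i\geqslant\mu$ and $r-\tau_i\geqslant\int_{\tau_i}^rh$. Hence
\[
M(\tau_i)\geqslant\frac\kappa2\,4^{-i}\mu^2M(\tau_{i-1})^p .
\]
If $\kappa\mu^2M(\tau)^{p-1}\geqslant8\cdot4^{1/(p-1)}$, induction gives $M(\tau_i)\geqslant4^{i/(p-1)}M(\tau)\to\infty$. This contradicts $M(\tau_i)\leqslant M(\mu)$.
\end{proof}

For $a>0$ let $\phi_a$ be the solution of
\begin{equation}\label{phia}
\phi_a(t)=a+\int_t^T(r-t)h(r)\phi_a(r)^pdr .
\end{equation}
By monotone and continuous dependence on $a$, the values of $a$ for which $\phi_a$ exists and is bounded on $[0,T]$ form a nonempty open interval $(0,a^*)$. Lemma~\ref{LKO} shows that $a^*<\infty$ and that $\phi:=\lim_{a\uparrow a^*}\phi_a$ is finite on $(0,T]$. Thus $\phi=\phi_{a^*}$ is unbounded and solves \eqref{ode}. Multiplying \eqref{ode} by $\phi'$ and using $h\leqslant1$, we get
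\begin{equation}\label{energy}
|\phi'|\leqslant\phi^q .
\end{equation}
For $s<r<t$ we write $\rho=\rho(s,r,t):=\min\{r-s,t-r\}$.

\begin{lemma}\label{Lgood}
There is a sequence $t_n\to0$ such that for $t=t_n$
\begin{equation}\label{good}
\phi(s)\leqslant14\phi(t)+12\int_s^t\rho\,h(r)\phi(r)^pdr\quad\forall\,s\in(0,t).
\end{equation}
\end{lemma}

\begin{proof}
For large $k$ define $\tau_k$ by $\phi(\tau_k)=2^k$, and put $\delta_k=\tau_k-\tau_{k+1}$. Since $\delta_k\to0$, infinitely many $k$ satisfy $\delta_k\geqslant\delta_j$ for all $j\geqslant k$. For such $k$ take $t=\tau_k$ and $\delta=\delta_k$.

Let $t-s\geqslant6\delta$. If $\frac{s+t}2\in(\tau_{j+1},\tau_j]$, then $s\leqslant\tau_j-3\delta\leqslant\tau_{j+3}$, so $\phi(s)\geqslant4\phi(\frac{s+t}2)$. Therefore
\[
\int_s^t\rho\,\phi''dr=\phi(s)+\phi(t)-2\phi\Big(\frac{s+t}2\Big)\geqslant\frac12\phi(s).
\]

Let $t-s<6\delta$ and $t'=t-\delta/2$. If $s\geqslant t'$, then $\phi(s)\leqslant2\phi(t)$. If $s<t'$, we use
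\[
\phi(s)=\phi(t')+|\phi'(t')|(t'-s)+\int_s^{t'}(r-s)\phi''dr .
\]
Here $\phi(t')\leqslant2\phi(t)$, convexity gives $|\phi'(t')|\leqslant2\phi(t)/\delta$, and $r-s\leqslant12\rho$ for $r\leqslant t'$.
\end{proof}

The next lemma replaces the usual asymptotic analysis. It rests on the inequality $q<p$.

\begin{lemma}\label{Lode}
Let $t=t_n$, $M_0\geqslant0$, $\kappa>0$, and let a finite nonincreasing function $M\geqslant0$ satisfy
\begin{equation}\label{ineq}
M(s)\geqslant M_0+\kappa\int_s^t\rho\,h(r)M(r)^pdr\quad\forall\,s\in(0,t).
\end{equation}
Then $M_0\leqslant C(\kappa,p)\phi(t)$.
\end{lemma}

\begin{proof}
Define $K_0$ by $\kappa K_0^{p-1}=12$ and suppose that $M_0>14K_0\phi(t)$. The right-hand side $\widetilde M(s)$ of \eqref{ineq} is continuous and exceeds $K_0\phi(s)$ for $s$ near $t$. If $\widetilde M>K_0\phi$ on $(s,t)$, then \eqref{good} gives $\widetilde M(s)>K_0\phi(s)$ as well. Hence $M\geqslant K_0\phi$ on $(0,t)$.

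Fix $s_0\leqslant t/2$ with $\phi(s_0)\geqslant1$, and define $s_k$ and $K_k$ by
\[
\phi(s_{k+1})=2(1+T)\phi(s_k)^q,\qquad K_{k+1}=\frac\kappa2K_k^p .
\]
Then $\ln\phi(s_k)=O(q^k)$, while $\frac\kappa2K_k^{p-1}=6^{p^k}$. By \eqref{energy}, for $s\leqslant s_{k+1}$,
\begin{equation}\label{half}
\int_s^{s_k}(r-s)h\phi^pdr=\phi(s)-\phi(s_k)-|\phi'(s_k)|(s_k-s)\geqslant\frac12\phi(s).
\end{equation}
Since $\rho=r-s$ for $r\leqslant t/2$, inequalities \eqref{ineq} and \eqref{half} show by induction that $M\geqslant K_k\phi$ on $(0,s_k]$. Moreover, \eqref{half} with $s=s_{k+1}$ gives $\int_0^{s_k}h\geqslant(2T)^{-1}\phi(s_{k+1})^{1-p}$. Lemma~\ref{LKO} with $\tau=s_k$ now yields
\[
K_k\leqslant M(s_k)\leqslant C\phi(s_{k+1})^2 .
\]
Thus $p^k=O(q^k)$, which is false.
\end{proof}

We now show that averages of a solution over the level sets of $d$ satisfy \eqref{ineq}. No regularity of $\partial\Omega$ is needed, because these level sets always satisfy an exterior ball condition.

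\begin{lemma}\label{Lav}
Let $H\geqslant c_1h(d)$, let $u$ solve \eqref{eq}, and let $d(x_0)=t$. Then some finite nonincreasing function $M\geqslant0$ satisfies \eqref{ineq} with $M_0=u(x_0)$ and with $\kappa>0$ independent of $u$ and $x_0$.
\end{lemma}

\begin{proof}
For $s<t$ let $\Omega_s$ be the component of $\{d>s\}$ that contains $x_0$. Let $\omega_s$ and $G_s$ be the harmonic measure and the Green function of $L$ in $\Omega_s$ with pole $x_0$, with $G_s$ extended by zero. Put
\begin{equation}\label{green}
M(s):=\int u\,d\omega_s=u(x_0)+\int G_sHu^pdx .
\end{equation}
This function is finite and nonincreasing.

Fix $s<r<t$ and $y\in\partial\Omega_r$. The ball $B_\rho(y)$ lies in $\Omega_s\setminus\{x_0\}$, so the Harnack inequality gives $G_r\leqslant G_s\leqslant CG_s(y)$ in $B_{\rho/2}(y)$. On a shortest segment from $y$ to $\partial\Omega$ take the point $y'$ with $|y'-y|=\rho/8$. Then $B_{\rho/8}(y')\cap\Omega_r=\emptyset$. For a large fixed $m$, the function $1-(\rho/(8|x-y'|))^m$ is a supersolution for $L$ in $\Omega_r\cap B_{\rho/4}(y')$. Comparison with a multiple of it gives
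\[
G_r(x)\leqslant C\rho^{-1}G_s(y)|x-y|\quad\forall\,x\in B_{\rho/8}(y).
\]
For small $\varepsilon$ let $f$ be a cut-off function, equal to $1$ in $B_\varepsilon(y)$ and supported in $B_{2\varepsilon}(y)$, with $|Lf|\leqslant C\varepsilon^{-2}$. Then
\[
\omega_r(B_\varepsilon(y))\leqslant\int f\,d\omega_r=-\int G_rLf\,dx\leqslant C\rho^{-1}G_s(y)\varepsilon^{N-1}.
\]
A Radon measure whose upper $(N-1)$-density is at most $\lambda$ on a Borel set is bounded there by $C_N\lambda\mathcal H^{N-1}$ \cite[Theorem~2.56]{AFP}. Applying this on the sets $\partial\Omega_r\cap\{2^i\leqslant G_s<2^{i+1}\}$, we get $\rho\,d\omega_r\leqslant CG_s\,d\mathcal H^{N-1}$ on $\partial\Omega_r$. By Jensen's inequality,
\[
\int_{\{d=r\}}G_su^p\,d\mathcal H^{N-1}\geqslant c\rho\int u^pd\omega_r\geqslant c\rho\,M(r)^p .
\]
Since $|\nabla d|=1$ a.e., the coarea formula in \eqref{green} gives \eqref{ineq}.
\end{proof}

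Lemmas~\ref{Lode} and \ref{Lav} give $u\leqslant C\phi(t_n)$ on $\{d=t_n\}$, and the maximum principle yields assertion (i).

For (ii) we use the following classical consequence of \eqref{cdc} (see \cite[Chapter~6]{HKM}). All points of $\partial\Omega$ are regular, and there are $C,\alpha>0$ such that $w(x)\leqslant C(|x-z|/r)^\alpha$ whenever $z\in\partial\Omega$, $Lw=0$ and $0\leqslant w\leqslant1$ in $\Omega\cap B_r(z)$, and $w=0$ on $\partial\Omega\cap B_r(z)$.

\begin{lemma}\label{Lsub}
Let \eqref{cdc} hold and $a<a^*$. There is a function $v$ such that $v\asymp\phi_a(d)$ and $-Lv\geqslant c\,h(d)\phi_a(d)^p$ in $\Omega$, with constants independent of $a$.
\end{lemma}

\begin{proof}
For $j\geqslant1$ let $r_j=2^{-j}T$ and $f_j=h\phi_a^p\mathbf 1_{(r_j,2r_j]}$. By \eqref{phia},
\[
\phi_a=a+\sum_{j\geqslant1}\varphi_j,\qquad\varphi_j(t):=\int_t^T(r-t)f_j(r)\,dr .
\]
The function $|x|^2-d(x)^2$ is convex. Hence $D^2d\leqslant d^{-1}I$ and $-Ld\leqslant C/d$ in the sense of distributions in $\Omega$. Put
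\[
\chi_j(t):=\int_t^Tf_j(r)\int_t^r(r/\tau)^m\,d\tau\,dr .
\]
Then $\chi_j'\leqslant0$ and $\chi_j''=f_j+m|\chi_j'|/t$. If $\nu$ is the ellipticity constant and $m$ is fixed large enough, then
\[
-L\chi_j(d)\geqslant\nu\chi_j''(d)-C|\chi_j'(d)|/d\geqslant\nu f_j(d).
\]

The function $\chi_j(d)$ is unbounded, so we modify it near $\partial\Omega$. Let $b_j$ be the weak solution of $Lb_j=0$ in $\Omega\cap\{d<r_j/2\}$ with boundary data $1-2d/r_j$, extended by zero. Then $0\leqslant b_j\leqslant1$ and $Lb_j\leqslant0$ in $\Omega$. By the estimate quoted above, $b_j\geqslant\frac12$ on $\{d\leqslant2\kappa r_j\}$ for some $\kappa\in(0,\frac14)$ independent of $j$. Note that $\chi_j(t)\asymp\varphi_j(t)$ for $t\geqslant\kappa r_j$, and that $\varphi_j(t)\asymp\varphi_j(0)$ for $t\leqslant r_j/2$. Thus, for a large constant $K$ independent of $j$, the two formulas
\[
v_j:=\begin{cases}\max\{\chi_j(d),K\varphi_j(0)b_j\}&\text{if }d>\kappa r_j,\\ K\varphi_j(0)b_j&\text{if }d<2\kappa r_j\end{cases}
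\]
agree where both apply, and $v_j\asymp\varphi_j(d)$. We have $Lv_j\leqslant0$ in $\Omega$ and $v_j=\chi_j(d)$ in $\{d>r_j/2\}$, so $-Lv_j\geqslant\nu f_j(d)$ in $\Omega$. The locally finite sum $v=a+\sum_jv_j$ has the required properties.
\end{proof}

If $H\leqslant c_2h(d)$, then $cv$ is a bounded subsolution of \eqref{eq} for a small $c$ independent of $a$. It lies below every large solution, and letting $a\uparrow a^*$ we obtain (ii). Theorem~\ref{TA} is proved.

\begin{remark}\label{R2}
If $H=0$ a.e. near $\partial\Omega$, then for large $j$ every multiple of $b_j$ is a bounded subsolution of \eqref{eq}. Hence no large solution exists.
\end{remark}

\section{On the uniqueness of the large solution}

The convexity argument in the following lemma is due to Marcus and V\'eron \cite{MV98}.

\begin{lemma}\label{Lmin}
Let \eqref{cdc} hold and $H\geqslant c_1h(d)$, with $h$ as in Section~2. Then \eqref{eq} has a large solution $u$ that lies below every supersolution tending to infinity at $\partial\Omega$. If a large solution $U$ satisfies $U\leqslant Cu$, then $U=u$.
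\end{lemma}

\begin{proof}
Since $H$ is bounded and $\partial\Omega$ is regular, there are solutions $u_k\in C(\overline\Omega)$ with $u_k=k$ on $\partial\Omega$. They increase with $k$, and by Theorem~\ref{TA}(i) they are locally uniformly bounded. Their limit $u$ has the first property by comparison.

Let $u\leqslant U\leqslant Cu$ and $\varepsilon=1/(2C)$. Then $v:=(1+\varepsilon)u-\varepsilon U\geqslant u/2$, and convexity gives $(1+\varepsilon)u^p-\varepsilon U^p\leqslant v^p$. So $v$ is a supersolution tending to infinity at $\partial\Omega$. Hence $v\geqslant u$, that is, $U\leqslant u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $u$ be as in Lemma~\ref{Lmin} and let $U$ be any large solution. Theorem~\ref{TA} gives $U\leqslant Cu$ on $\{d=t_n\}$, with $C\geqslant1$ independent of $n$. Since $Cu$ is a supersolution, $U\leqslant Cu$ in $\{d>t_n\}$, and so in $\Omega$. Lemma~\ref{Lmin} gives $U=u$.
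\end{proof}

We turn to Theorem~\ref{T2}. Multiplying solutions by a constant, we may assume that $\eta(d)\leqslant H\leqslant1$. Let $u$ be the minimal large solution from Lemma~\ref{Lmin}, let $U$ be any large solution, and put $w=U/u\geqslant1$. Theorem~\ref{TA}(ii) with $h\equiv1$, the bound $\phi(t)\geqslant ct^{-\beta}$ implied by \eqref{energy}, and the Keller--Osserman estimate in $B_{d(x)/2}(x)$ give
\begin{equation}\label{two}
c\,d^{-\beta}\leqslant u\leqslant U\leqslant C\,d^{-\beta}\eta(d/2)^{-\frac1{p-1}} .
\end{equation}
For large $t$ let $O_t=\{u<e^t\}$. By \eqref{two}, $d\geqslant2c_*e^{-t/\beta}$ in $O_t$ for some $c_*>0$. With $\eta_t:=\eta(c_*e^{-t/\beta})$ we therefore have
\begin{equation}\label{Ot}
H\geqslant\eta_t,\qquad\eta_t\,w^{p-1}\leqslant C\qquad\text{in }O_t .
\end{equation}
Put $V=Hu^{p-1}$ and $\mathcal Lf=\Delta f+2\nabla\ln u\cdot\nabla f$. Then
\begin{equation}\label{weq}
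\Delta(uf)=u(\mathcal Lf+Vf),\qquad\mathcal Lw=V(w^p-w).
\end{equation}
Case (a) requires two lemmas. The first uses a form of the doubling argument of \cite{PQS}.

\begin{lemma}\label{Lgrad}
If $(N-2)p<N$, then $|\nabla u|\leqslant Cu^q$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\ell=u^{1-q}$, extended by zero to $\partial\Omega$. Note that $0\leqslant\Delta u\leqslant\ell^{-2}u$. Fix $x\in\Omega$ and let $y$ minimize $\ell(y)+|x-y|$ over $\overline\Omega$. We claim that
\begin{equation}\label{ell}
\ell(x)\leqslant C\big(\ell(y)+|x-y|\big).
\end{equation}
For $y\in\partial\Omega$ this follows from \eqref{two}. Let $y\in\Omega$. Then $\ell(z)\geqslant\ell(y)-|z-y|$ for all $z\in\overline\Omega$, so $B_{\ell(y)/2}(y)\subset\Omega$ and $u\leqslant2^\beta u(y)$ in this ball. By the interior gradient estimate, $u\geqslant u(y)/2$ in a ball $\overline B_{c\ell(y)}(y)$. Since $\beta>N-2$ and $H\leqslant1$, a small multiple of $|z-y|^{-\beta}$ is a subsolution of \eqref{eq} outside this ball. Comparison with it gives \eqref{ell}.

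By the choice of $y$, \eqref{ell} remains true with any point of $\overline\Omega$ in place of $y$. Hence $u\leqslant Cu(x)$ in a ball $B_{c\ell(x)}(x)\subset\Omega$, and the interior gradient estimate completes the proof.
\end{proof}

The exponent $p+2$ comes from the next lemma.

\begin{lemma}\label{Lblock}
Let $(N-2)p<N$. There are $c,k>0$ with the following property. Let $M>0$, $0<\varepsilon\leqslant1$, $O=\{u<M\}$, and
\[
\max\{V,\varepsilon^{p+2}u^{p-1}\}\leqslant P\leqslant u^{p-1}\quad\text{in }O .
\]
If $\mathcal Lz=Pz$ and $0\leqslant z\leqslant1$ in $O$, then $z\leqslant1-c\,\varepsilon\ln(2/\varepsilon)$ on $\{u\leqslant(\varepsilon/2)^kM\}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $v=(1-z)u$ and $D=\{x\in O:z>3/4\}$. By \eqref{weq},
\begin{equation}\label{vsup}
\Delta v=\big(V(1-z)-Pz\big)u\leqslant-\tfrac12Pu\quad\text{in }D .
\end{equation}
Thus in $D$ the function $u$ is subharmonic and $u+2v$ is superharmonic. So there is a harmonic function $g$ in $D$ with
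\[
u\leqslant g\leqslant u+2v\leqslant\tfrac32u .
\]
Let $D'=\{z>7/8,\ u<M/2\}$, so that $\overline{D'}\subset D$. Take $x\in\overline{D'}$. By Lemma~\ref{Lgrad}, $u(x)/2<u<2u(x)$ in a ball of radius $c\ell(x)$ about $x$. The equation for $z$ gives $|\nabla z|\leqslant C/\ell(x)$ in the concentric ball of half the radius. Hence a ball $B_{c'\ell(x)}(x)$ lies in $D$, and the gradient estimate for harmonic functions gives
\begin{equation}\label{gg}
|\nabla g|\leqslant Cg^q\quad\text{on }\overline{D'} .
\end{equation}

\emph{Step 2.} By a theorem of Stein and Weiss \cite{SW}, $|\nabla g|^s$ is subharmonic for all positive $s\geqslant\frac{N-2}{N-1}$. Since $(N-2)p<N$, we can take $s=\theta/q$ with $\theta\in(0,1)$. Define
\[
Q=\big(|\nabla g|^{\theta/q}-C_1M^{\theta-1}g\big)_+^{1/\theta},\qquad\rho=Q/g .
\]
By \eqref{gg}, $\rho\leqslant C$ on $\overline{D'}$, and we can fix $C_1$ so that $Q=0$ at the points of $\overline{D'}$ where $g\geqslant M/2$. Where $Q>0$, the function $Q^\theta$ is smooth and subharmonic, that is, $\Delta Q\geqslant(1-\theta)|\nabla Q|^2/Q$.

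Let $\Theta(\rho)=\rho-\varepsilon-\varepsilon\ln(\rho/\varepsilon)$ for $\rho>\varepsilon$ and $\Theta(\rho)=0$ otherwise. The function $E=g\,\Theta(\rho)$ belongs to $C^{1,1}_{loc}(D)$, and $0\leqslant E\leqslant Q$. Where $\rho>\varepsilon$,
\begin{align*}
\Delta E&=\Theta'(\rho)\Delta Q+g\,\Theta''(\rho)|\nabla\rho|^2\\
&\geqslant g\Big((1-\theta)(\rho-\varepsilon)|\nabla\ln Q|^2+\varepsilon|\nabla\ln Q-\nabla\ln g|^2\Big).
\end{align*}
So $\Delta E\geqslant0$ a.e., and $\Delta E\geqslant\frac{1-\theta}2\varepsilon|\nabla g|^2/g$ where $\rho\geqslant2\varepsilon$.

Where $\rho<2\varepsilon$ and $g\leqslant M_1:=\varepsilon^{\theta/(1-\theta)}M$, the definition of $Q$ gives $|\nabla g|\leqslant C(\varepsilon g)^q$. At such points, by \eqref{vsup},
\[
\varepsilon|\nabla g|^2/g\leqslant C\varepsilon^{p+2}g^p\leqslant CPu\leqslant-C\Delta v .
\]
Altogether, for some $c_0>0$,
\begin{equation}\label{key}
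\Delta E-\Delta v\geqslant c_0\,\varepsilon\,|\nabla g|^2/g\quad\text{a.e. in }D'\cap\{g\leqslant M_1\}.
\end{equation}

\emph{Step 3.} Put $M_0=e^{-2}(\varepsilon/2)M_1$ and
\[
F(s)=\int_{M_0}^{M_1}\min\{s,m\}\,\frac{dm}m-2s .
\]
Then $F''(s)=-s^{-1}\mathbf 1_{(M_0,M_1)}(s)$ and $F(s)\leqslant M-2s$. Also $F(s)\leqslant s\ln(2/\varepsilon)$, with equality for $s\leqslant M_0$. By \eqref{key} and the signs of $\Delta E$ and $\Delta v$, the function
\[
Y=v-\kappa\big(E+c_0\varepsilon F(g)\big)
\]
is superharmonic in $D'$ for each $\kappa\in(0,1]$.

At a point of $\partial D'$ either $u=M/2$ or $z=7/8$. In the first case $E=0$ and $F(g)\leqslant0$. In the second case $v\geqslant g/12$, while $E+c_0\varepsilon F(g)\leqslant Cg$. So for a small fixed $\kappa$ we have $Y\geqslant0$ on $\partial D'$, and hence in $D'$.

Now let $u(x)\leqslant\frac23M_0$. If $x\in D'$, then $g(x)\leqslant M_0$, and $Y(x)\geqslant0$ gives $1-z(x)\geqslant\kappa c_0\varepsilon\ln(2/\varepsilon)$. If $x\notin D'$, then $1-z(x)\geqslant1/8$. Finally, $\frac23M_0\geqslant(\varepsilon/2)^kM$ for a large fixed $k$.
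\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, case {\rm(a)}]
Suppose that $U\ne u$. By Lemma~\ref{Lmin}, $W(t):=\sup_{O_t}w$ increases to infinity. Put
\[
Z(t)=W(t)^{\frac{p-1}{p+2}},\qquad\epsilon(t)=\eta_t^{\frac1{p+2}} .
\]
By \eqref{Ot}, $Z\epsilon\leqslant C$. Let $t$ be so large that $W=W(t)$ satisfies $W^{p-1}\geqslant2^p$. Where $w>W/2$, we have $w^p-w\geqslant2^{-p}W^{p-1}w$. So by \eqref{weq}, $(2w/W-1)_+$ is a subsolution of $\mathcal Lz=Pz$ in $O_t$, where
\[
P=\min\{2^{-p}W^{p-1}H,1\}\,u^{p-1}.
\]
Since $1$ is a supersolution, there is a solution $z$ with $(2w/W-1)_+\leqslant z\leqslant1$. By \eqref{Ot}, Lemma~\ref{Lblock} applies with $M=e^t$ and $\varepsilon=c'Z(t)\epsilon(t)$, where $c'$ is a small constant. With $\tau=\tau(t):=k\ln(2/\varepsilon)$ it gives $W(t-\tau)\leqslant(1-c\varepsilon\tau)W(t)$, provided $O_{t-\tau}\ne\emptyset$. Hence
\begin{equation}\label{step}
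\frac1{Z(t-\tau)}-\frac1{Z(t)}\geqslant c\,\tau\,\epsilon(t),\qquad k\ln2\leqslant\tau\leqslant C\ln\frac2{\epsilon(t)} .
\end{equation}

Let $j$ be large and $\epsilon(2^{j+1})\geqslant4^{-j}$. Then $\tau(t)\leqslant Cj\leqslant2^{j-1}$ for $t\in[2^j,2^{j+1}]$. Starting from $t=2^{j+1}$, we apply \eqref{step} repeatedly until $t$ first falls below $3\cdot2^{j-1}$. Adding these inequalities and using the monotonicity of $Z$ and $\epsilon$, we obtain
\[
\frac1{Z(2^j)}-\frac1{Z(2^{j+1})}\geqslant c\,2^j\epsilon(2^{j+1}).
\]
For the remaining large $j$ we have $2^j\epsilon(2^{j+1})<2^{-j}$. Thus $\sum_j2^j\epsilon(2^{j+1})<\infty$, and so $\int^\infty\epsilon(t)\,dt<\infty$. This contradicts \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, case {\rm(b)}]
Now let $Q$ be the minimal large solution of $\Delta Q=Q^p$ in $\Omega$, and put $\rho=Q/u$. Then $\rho\leqslant1$, $Q\asymp d^{-\beta}$, and $|\nabla\ln Q|^2\leqslant CQ^{p-1}$ by interior estimates. From $\mathcal L\rho=(Q^{p-1}-V)\rho$ and $\nabla\ln u=\nabla\ln Q-\nabla\ln\rho$ we obtain
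\begin{align*}
\mathcal L(\rho+\rho^2)&\geqslant\rho Q^{p-1}-3V+2|\nabla\rho|^2,\\
\mathcal L\ln(Q\rho)&\leqslant C_2Q^{p-1}-\tfrac12|\nabla\ln\rho|^2 .
\end{align*}
Fix a large $t$ and put $\epsilon=\eta_t^{1/p}\leqslant1$. Treating the cases $\rho\geqslant\epsilon$ and $\rho<\epsilon$ separately, we see from \eqref{Ot} that $\epsilon Q^{p-1}\leqslant\rho Q^{p-1}+V$ in $O_t$. Hence, with $A=C_2+1$, the function $\xi=\epsilon\ln(Q\rho)-A(\rho+\rho^2)$ satisfies in $O_t$
\[
\mathcal L\xi\leqslant4AV-\epsilon Q^{p-1}-\frac\epsilon2|\nabla\ln\rho|^2-2A|\nabla\rho|^2\leqslant4AV-c|\nabla\xi|^2 .
\]
Therefore $\mathcal Le^{\kappa\xi}\leqslant(p-1)Ve^{\kappa\xi}$ for a small $\kappa>0$ independent of $t$. On the other hand, $\mathcal L(w-1)\geqslant(p-1)V(w-1)$. By comparison,
\[
w-1\leqslant e^{\kappa\xi}\max_{\partial O_t}\big(we^{-\kappa\xi}\big)\quad\text{in }O_t .
\]
Since $\eta_t\geqslant ct^{-\gamma}$, \eqref{two} shows that $w$ and $1/\rho$ are at most $Ct^{\gamma/(p-1)}$ on $\partial O_t$. There $\ln(Q\rho)=t+2\ln\rho$, and so $\xi\geqslant ct^{1-\gamma/p}-2A$. At a fixed point of $\Omega$, $\xi$ remains bounded as $t\to\infty$. Letting $t\to\infty$, we get $w=1$.
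\end{proof}

\section{Necessity of the divergence condition}

Here we prove Theorem~\ref{T3}. We take an almost harmonic function $\psi$ that grows slightly faster than $d^{-\beta}$, and we choose $H$ so that absorption is essential only in a thin layer along $\{\psi=0\}$. Each multiple $K\psi$, $K\geqslant1$, then produces its own large solution.

\emph{Step 1. Auxiliary sequences.} Let $\delta=1/(2p)$. If $(b_j)_{j\geqslant0}$ is positive and summable, then $\sum_i2^{-\delta|i-j|}b_i$ is a summable majorant of it whose consecutive ratios lie in $[2^{-\delta},2^\delta]$. Since \eqref{div} fails, there are summable sequences $\varepsilon_j,\theta_j$ with consecutive ratios in this interval such that
\begin{equation}\label{seq}
\varepsilon_j^{p+2}\geqslant\eta(2^{-j}),\qquad\varepsilon_j=o(\theta_j),\qquad2^{-j}=o(\theta_j).
\end{equation}
Put
\[
\sigma_j=\sum_{i\geqslant j}\theta_i\to0,\qquad m_j=\big(4^j\varepsilon_j^{-p-1}\big)^{\frac1{p-1}} .
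\]
The consecutive ratios of each of the sequences $m_j$, $\theta_jm_j$, $\sigma_jm_j$ lie in $[2^\delta,C_p]$, where $C_p$ depends only on $p$.

\emph{Step 2. Functions in the half-plane.} For $X\in\mathbb R$, $Y>0$ and a constant $\Lambda\geqslant6$ define
\begin{gather*}
g_j=\ln\big|1-\exp\big(\Lambda+2^j(\mathrm iX-Y)\big)\big|,\\
\Psi=\sum_{j\geqslant0}m_jg_j,\qquad S_0=\sum_{j\geqslant0}\sigma_jm_jg_j,\qquad\lambda(Y)=\sum_{j\geqslant0}\theta_jm_je^{-2^jY}.
\end{gather*}
The functions $\Psi$ and $S_0$ are harmonic outside a discrete set, where they equal $-\infty$. In the strip $\Sigma_k=\{\frac23\Lambda<2^kY\leqslant\frac43\Lambda\}$, $k\geqslant1$, we have
\[
1\leqslant g_j\leqslant\Lambda+1\ \ (j<k),\qquad g_k\leqslant\Lambda+1,\qquad|g_j|\leqslant2e^{-(j-k)\Lambda/3}\ \ (j>k).
\]
Moreover, $\sigma_j-\sigma_k\geqslant\theta_{k-1}$ for $j<k$, and $0\leqslant\sigma_k-\sigma_j\leqslant2^{j-k}\theta_k$ for $j>k$. We fix $\Lambda$ so large that, in the two sums below, the terms with $j>k$ add up in absolute value to at most half of the term with $j=k-1$. Then in $\Sigma_k$
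\begin{equation}\label{sums}
\sum_{j\ne k}m_jg_j\asymp m_k,\qquad S_0-\sigma_k\Psi=\sum_{j\ne k}(\sigma_j-\sigma_k)m_jg_j\geqslant c\,\theta_km_k .
\end{equation}
From now on the constants may depend on $\Lambda$.

On $\Sigma_k\cap\{\Psi>0\}$ the first relation in \eqref{sums} gives $g_k\geqslant-C$. So there $|D^ng_j|\leqslant C2^{nj}$ for $j\leqslant k$, and $|D^ng_j|\leqslant C2^{nj}e^{-(j-k)\Lambda/3}$ for $j>k$, where $n=0,1,2$. For these $n$ we also have
\[
(-1)^n\lambda^{(n)}(Y)\asymp2^{nk}\theta_km_k\quad\text{if }Y\asymp2^{-k}.
\]
Let $S=S_0-c_0\lambda$ with a small $c_0>0$. Then on $\Sigma_k\cap\{\Psi>0\}$
\begin{equation}\label{S}
\begin{gathered}
S\geqslant c\,\theta_km_k,\qquad-\Delta S\geqslant c\,4^k\theta_km_k,\\
|D^n\Psi|\leqslant C2^{nk}m_k,\qquad|D^nS|\leqslant C2^{nk}\sigma_km_k\qquad(n=0,1,2).
\end{gathered}
\end{equation}

\emph{Step 3. The potential.} Fix $x_*\in\partial\Omega$, and let the $x_1$-axis be tangent to $\partial\Omega$ at $x_*$. Near $x_*$ let $X(x)$ be the first coordinate of the point of $\partial\Omega$ nearest to $x$, and let $Y(x)=|\nabla X(x)|\,d(x)$. These functions are smooth up to the boundary, $|\nabla X(x_*)|=1$, and $\nabla X\cdot\nabla d=0$. Hence $\nabla Y=|\nabla X|\nabla d+O(d)$, and for any $f=f(X,Y)$
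\begin{equation}\label{transfer}
\Delta_xf=|\nabla X|^2(f_{XX}+f_{YY})+O\big(d|D^2f|+|Df|\big).
\end{equation}
We now regard $\Psi$ and $S$ as functions of $x$. Let $\zeta$ be a smooth cut-off function, $0\leqslant\zeta\leqslant1$, equal to $1$ near $x_*$ and supported in a small ball about $x_*$. Put
\[
G=\{x\in\Omega:\zeta>0,\ \Psi>0\},\qquad\psi=\zeta\Psi\ \text{ in }G,\qquad\psi=0\ \text{ in }\Omega\setminus G .
\]
The function $\psi$ is continuous in $\Omega$. To each $x\in\Omega$ we attach an index $k\geqslant1$ with $d(x)\asymp2^{-k}$; for $x\in G$ we choose it by the condition $(X,Y)\in\Sigma_k$. By \eqref{S} and \eqref{transfer}, in $G$,
\begin{equation}\label{psi}
\psi\leqslant Cm_k,\qquad|\nabla\psi|+|\Delta\psi|\leqslant C2^km_k,\qquad-\Delta S\geqslant(c\theta_k-C2^{-k})4^km_k .
\end{equation}

Let $\tilde d$ be a smooth positive function in $\Omega$ that equals $d$ near $\partial\Omega$. Put $\mu=c'\lambda(\tilde d)$, with $c'>0$ so small that $2\mu\leqslant S$ in $G$. Then $\mu\asymp\theta_km_k$ and $|D^n\mu|\leqslant C2^{nk}\theta_km_k$ for $n=1,2$. Take a smooth function $F\geqslant1$ with $F(s)=1$ for $s\leqslant\frac12$ and $F(s)=s$ for $s\geqslant2$, and define
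\[
\overline u=\mu F(\psi/\mu).
\]
This function is smooth in $\Omega$ and equals $\psi$ where $\psi\geqslant2\mu$. Since $\overline u\geqslant\mu$, it tends to infinity at $\partial\Omega$. In $G$, with $s=\psi/\mu$,
\[
\Delta\overline u=F'(s)\Delta\psi+\big(F(s)-sF'(s)\big)\Delta\mu+\mu^{-1}F''(s)|\nabla\psi-s\nabla\mu|^2,
\]
and $\Delta\overline u=\Delta\mu$ outside $G$. So $|\Delta\overline u|\leqslant C4^km_k/\theta_k$ in $\Omega$, and by \eqref{seq}
\[
\frac{|\Delta\overline u|}{\overline u^{\,p}}\leqslant C4^km_k^{1-p}\theta_k^{-p-1}=C\Big(\frac{\varepsilon_k}{\theta_k}\Big)^{p+1}\to0\quad\text{as }d\to0 .
\]
We define
\[
H:=\eta(d)+\frac{|\Delta\overline u|}{\overline u^{\,p}} .
\]
Since $\eta(0+)=0$, the function $H$ extends continuously to $\overline\Omega$ and vanishes on $\partial\Omega$. Clearly $H\geqslant\eta(d)$, and $\overline u$ is a supersolution of \eqref{eq}. By Lemma~\ref{Lmin}, the minimal large solution $u$ satisfies $u\leqslant\overline u$.

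\emph{Step 4. A continuum of solutions.} Fix $K\geqslant1$. For $B>0$ put
\[
\underline u=K(\psi-S-B)_+\ \text{ in }G,\qquad\underline u=0\ \text{ in }\Omega\setminus G .
\]
Since $S>0$ in $G$, the function $\underline u$ vanishes near $\Omega\setminus G$. Where $\underline u>0$ we have $\psi>S\geqslant2\mu$, so $\overline u=\psi$ there; in particular $\underline u\leqslant K\overline u$ in $\Omega$. At such points $Cm_k\geqslant B$, so $k$ is large if $B$ is large. Then \eqref{seq} and the bounded ratios of $\varepsilon_j$ give $\eta(d)\leqslant C\varepsilon_k^{p+2}$. Using \eqref{psi} and the identity $\varepsilon_k^{p+2}m_k^{p-1}=4^k\varepsilon_k$, we find on $\{\underline u>0\}$
\begin{align*}
H\underline u^p&\leqslant K^p\big(\eta(d)\psi^p+|\Delta\psi|\big)\leqslant CK^p(\varepsilon_k+2^{-k})4^km_k,\\
\Delta\underline u&\geqslant K(c\theta_k-C2^{-k})4^km_k .
\end{align*}
By \eqref{seq}, $\underline u$ is a subsolution of \eqref{eq} once $B=B(K)$ is large enough. Since $K\overline u$ is a supersolution, there is a solution $u_K$ with
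\[
\max\{u,\underline u\}\leqslant u_K\leqslant K\overline u .
\]
It is large because $u_K\geqslant u$.

For large $k$ take the point $x^{(k)}$ on the inner normal at $x_*$ where $2^kY=\frac34\Lambda$. At this point $\zeta=1$ and $g_k>0$, so $\psi\geqslant cm_k$ by \eqref{sums}, whereas $S+B=o(m_k)$ by \eqref{S}. Therefore
\[
\lim_{k\to\infty}\frac{u_K(x^{(k)})}{\overline u(x^{(k)})}=K ,
\]
and the large solutions $u_K$, $K\geqslant1$, are pairwise distinct. Theorem~\ref{T3} is proved.

\end{document}
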